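# Model comparison with extrapolated composite likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Composite likelihood information criteria can select a different model from their full likelihood counterparts. We show that, for broad classes of models, margins of low order suffice to make this discrepancy as small as desired. An explicit signed combination of the univariate, pairwise, …, $k$-wise composite log-likelihoods approximates the full log-likelihood. Its error per coordinate decays geometrically in $k$, uniformly in the dimension $d$, and its weights do not involve the parameter, the data or the dependence graph. The result covers spatial probit and logit mixed models with exponentially decaying covariance, hidden Markov random fields with decaying influences, and well-conditioned Gaussian models. An order independent of $d$ gives nearly full efficiency and agreement with AIC under local alternatives. With $n$ replicates, an order $O(\log nd)$ reproduces the values of AIC and BIC, also for misspecified and non-nested models. Negative weights are necessary and the geometric rate cannot be improved. For hidden Ising models, the order needed to reproduce the log-likelihood jumps from $O(\log d)$ to at least a multiple of $\sqrt d$ across the critical temperature.

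## 1. Introduction

A composite marginal likelihood replaces a $d$-dimensional density by a weighted product of low-dimensional margins. It is a standard tool for models, such as the spatial probit model, whose full likelihood is a $d$-dimensional integral; see Lindsay [12], Heagerty and Lele [11] and Varin *et al.* [23].

Ng and Joe [15] asked whether this replacement changes the outcome of model selection. They compared the criteria CLAIC of Varin and Vidoni [24] and CLBIC of Gao and Song [9] with AIC and BIC, and found that the decisions can differ under local alternatives. In their simulations, with $d=4$, passing from bivariate to trivariate margins narrowed the gap. This leaves open whether margins of low order can close the gap when $d$ is large.

Some partial answers are known. Composite likelihood is fully efficient in special exponential families (Mardia *et al.* [14]). Cox and Reid [5] and Lindsay *et al.* [13] modify pairwise likelihood by giving negative weight to univariate margins. Conditioning on nearby sites, as in Vecchia [25], can be made accurate, but it requires conditioning sets adapted to the model. For the Gaussian fields in $D$ spatial dimensions treated by Schäfer *et al.* [20], accuracy $\varepsilon$ is obtained with sets of size $O(\log^D(d/\varepsilon))$.

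We give one formula that recovers the full log-likelihood in three large classes of models. Keep each coordinate independently with probability $t$, and let $F(t)$ be the average log-likelihood of the coordinates kept. The full log-likelihood is $F(1)$. The first $k$ Taylor coefficients of $F$ at $0$ are linear combinations of the composite log-likelihoods of orders $1,\ldots,k$. We prove that $F/d$ is bounded on a complex neighborhood of $[0,1]$ that does not shrink with $d$, so that these coefficients can be extrapolated to $t=1$.

The extrapolation step is the interpolation method of Barvinok [2], applied here to the subsampling rate. Resummed Möbius expansions are also used numerically in physics (Rigol *et al.* [19]). The main work is the complex bound. For latent Gaussian models it is obtained with no smallness condition on the correlations.

Section 2 defines the models, weights and criteria. Section 3 states the main theorems, Section 4 gives examples, and Section 5 discusses limitations. The proofs are in Appendix A, and the estimates for each model class are in Appendix B.

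## 2. Composite likelihood and information criteria

### 2.1. Models

Let $V=\{1,\ldots,d\}$, and let $Y=(Y_j)_{j\in V}$ have density $f(y;\theta)$, $\theta\in\Theta\subset\mathbb R^p$. The symbol $\partial$ denotes the derivative in any one component of $\theta$, and $\|\cdot\|$ is the operator norm. Fix a constant $K\ge2$, which may be arbitrarily large.

**(G) Gaussian models.** $Y\sim N(\mu(\theta),\Sigma(\theta))$. The eigenvalues of $\Sigma$ lie in $[1/K,K]$, and $\|\partial\Sigma\|\le K$, $|\partial\mu|^2\le Kd$. No sparsity or decay is assumed.

**(L) Latent Gaussian models.** The set $V$ carries a metric in which balls of radius $r$ have at most $K(1+r)^K$ points. A latent vector $Z\sim N(0,\Sigma(\theta))$ satisfies
$$\Sigma\succeq K^{-1}\mathrm{Id},\qquad |\Sigma_{ij}|+|\partial\Sigma_{ij}|\le Ke^{-\operatorname{dist}(i,j)/K}.$$
Given $Z$, the $Y_j$ are independent and finite-valued, with mass functions $g_j(y\mid Z_j;\theta)$. These are positive and log-concave in $z$. They are at least $1/K$ for $|z|\le1$, and $|\partial\log g_j|\le K(1+z^2)$.

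**(H) Hidden Markov random fields.** The set $V$ is a graph of degree at most $K$. A latent field $X$, with at most $K$ states per site, has mass function proportional to
$$\prod_{i\sim j}A_{ij}(x_i,x_j;\theta)\prod_jA_j(x_j;\theta),$$
with all factors in $[1/K,K]$. Given $X$, the $Y_j$ are independent and finite-valued, with mass functions $g_j(y\mid X_j;\theta)$, and $\max_xg_j(y\mid x)\ge1/K$. The $\theta$-derivatives of $A_{ij}$, $A_j$ and $g_j$ are bounded by $K$.

Let $\gamma_{ij}$ be the largest total variation distance between the laws of $X_i$ given two values of $X_j$. The supremum is also taken over all replacements of the factors $A_l$, $l\ne j$, by nonnegative nonzero functions. We assume, for all $i$ and $r\ge1$, that
$$\sum_{j:\operatorname{dist}(i,j)=r}(\gamma_{ij}+\gamma_{ji})\le\eta(r):=Ke^{-r/K}.\tag{2.1}$$
Hidden Markov chains with transition probabilities bounded below satisfy (2.1).

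### 2.2. Composite likelihood

For $S\subset V$, put $\ell(S)=\log f_S(y_S;\theta)$, with $\ell(\emptyset)=0$. The full log-likelihood is $\ell=\ell(V)$. The $m$-wise composite log-likelihood is $\ell_m=\sum_{|S|=m}\ell(S)$.

Fix $\alpha\in(0,1)$ and an order $k\ge1$. Let $N_1,N_2,\ldots$ be independent with the logarithmic distribution $P(N=s)=\alpha^s/\{s|\log(1-\alpha)|\}$, $s\ge1$. Put $b_r=P(N_1+\cdots+N_r\le k)$, so that $b_0=1$ and $b_r=0$ for $r>k$. The *extrapolated composite log-likelihood* is
$$\ell^{[k]}=\sum_{m=1}^{\min(k,d)}w_m\ell_m,\qquad w_m=\sum_{r=m}^k(-1)^{r-m}\binom{d-m}{r-m}b_r.\tag{2.2}$$
Its error will be measured by
$$\varepsilon_k=\frac{\rho^k}{1-\alpha},\qquad\rho=\frac{2\alpha}{1+\alpha}<1.$$

Every function $\varphi$ on the subsets of $V$ has a unique Möbius expansion $\varphi(S)=\sum_{T\subset S}\hat\varphi(T)$. Its *degree* is the largest $|T|$ with $\hat\varphi(T)\neq0$. This is its degree as a multilinear polynomial in the indicators $1\{j\in S\}$. Define
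$$\varphi^{[k]}(S)=\sum_{T\subset S}b_{|T|}\hat\varphi(T).\tag{2.3}$$
Since $\hat\varphi(T)=\sum_{U\subset T}(-1)^{|T|-|U|}\varphi(U)$, the quantity $\ell^{[k]}(S)$ is (2.2) applied to the subvector $y_S$.

### 2.3. Information criteria

Let $L$ and $L^{[k]}$ be the sums of $\ell$ and $\ell^{[k]}$ over $n$ independent replicates. Let $u=\nabla_\theta\ell$ and $u^{[k]}=\nabla_\theta\ell^{[k]}$, and put
$$\mathbf I=E_\theta uu^T,\qquad\mathbf J=E_\theta u^{[k]}u^{[k]T},\qquad\mathbf H=-E_\theta\nabla^2_\theta\ell^{[k]}=E_\theta u^{[k]}u^T.$$
With $\mathbf J$ and $\mathbf H$ evaluated at a maximizer of $L^{[k]}$,
$$\mathrm{AIC}=-2\max L+2p,\qquad\mathrm{CLAIC}=-2\max L^{[k]}+2\operatorname{tr}(\mathbf{JH}^{-1}).$$
BIC and CLBIC replace the factor $2$ in the penalty by $\log n$. We also write $\mathrm{KL}(\theta,\theta')=E_\theta(\ell_\theta-\ell_{\theta'})$, and $\mathrm{KL}_k$ for the same expression with $\ell^{[k]}$.

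## 3. Main theorems

Call a family of set functions *geometrically approximable* if there are constants $C,c>0$ with two properties. Each member is bounded by $C$. For every $m\ge0$, each member is uniformly within $Ce^{-cm}$ of a set function of degree at most $m$.

The relevant set functions are the conditional log-probabilities
$$q_j(S)=\ell(S\cup j)-\ell(S\setminus j).$$

**Proposition 3.1.** *Consider a family of finite-valued distributions, of any dimensions, for which the $q_j$ are uniformly bounded. The following are equivalent, with constants uniform over the family, $j$ and $y$.*

1. *The $q_j$ are geometrically approximable.*
2. *For every $\alpha$ close enough to $1$, and all $k$ and $S$,*
$$|\ell^{[k]}(S\cup j)-\ell^{[k]}(S\setminus j)-q_j(S)|\le C\varepsilon_k.$$

The approximations in (1) may use the whole model and the whole data vector. The proposition says that whenever such approximations exist, the fixed weights (2.2) also converge geometrically.

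The next theorem is the main result. It uses two assumptions given in Appendix A.1. Assumption A1 concerns compactness and smoothness. Assumption A2 says that the Kullback–Leibler divergence grows in proportion to $d$.

**Theorem 3.1 (Recovery of the full likelihood).** *There are $\alpha_0<1$ and $C$, depending only on $K$ and $p$, such that the following holds. Take any $d$, any model in (G), (L) or (H) satisfying A1, any $\alpha\in[\alpha_0,1)$ and any $k\ge1$. Then, for all $\theta,\theta'\in\Theta$:*

1. *$|\ell^{[k]}-\ell|\le Cd\varepsilon_k$ for every $y$. In class (G), $d$ is replaced by $d+|y-\mu(\theta)|^2$.*
2. *$E_\theta|u^{[k]}-u|^2\le Cd\varepsilon_k^2$.*
3. *$|\mathrm{KL}_k(\theta,\theta')-\mathrm{KL}(\theta,\theta')|\le Cd\varepsilon_k|\theta-\theta'|^2$.*

*If A2 also holds and $\varepsilon_k\le1/(2C)$, then*
$$\mathrm{KL}_k\ge(1-C\varepsilon_k)\mathrm{KL},\qquad\mathbf{HJ}^{-1}\mathbf H\succeq(1-C\varepsilon_k^2)\mathbf I,\qquad|\operatorname{tr}(\mathbf{JH}^{-1})-p|\le C\varepsilon_k.\tag{3.1}$$

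The first inequality in (3.1) shows that the signed weights preserve consistency of the global maximizer. The second shows that efficiency $1-\varepsilon$ is reached at order $O(\log(1/\varepsilon))$, whatever the value of $d$.

Knowledge of $K$ is not essential. The choice $\alpha=1-1/\log k$ gives weights that depend on $d$ and $k$ alone. It is admissible for every $K$ once $k$ is large, and gives $\varepsilon_k\le(\log k)e^{-k/(2\log k)}$.

**Theorem 3.2 (Model comparison).** *Assume the conditions for (3.1). Constants depend only on $K$ and $p$.*

1. *For every data set,*
$$|\mathrm{CLAIC}-\mathrm{AIC}|+|\mathrm{CLBIC}-\mathrm{BIC}|\le Cnd\varepsilon_k.$$
*In class (G), $nd$ is replaced by $nd+\max_\theta\sum_i|y_i-\mu(\theta)|^2$, where the sum is over replicates.*

*Next write $\theta=(\vartheta,\zeta)$ with $\zeta\in\mathbb R^{p_0}$, and compare the model with its submodel $\zeta=0$. Let $\theta_0=(\vartheta_0,0)$ be interior to $\Theta$, let $h\in\mathbb R^p$, and let $n\to\infty$ with $d$ fixed.*

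2. *Under $\theta_0+h/\sqrt n$,*
$$\limsup_nP(\mathrm{CLAIC}\text{ and }\mathrm{AIC}\text{ select different models})\le C\varepsilon_k.$$
3. *Under $\theta_0+h\sqrt{\log n/n}$, CLBIC and BIC agree with probability tending to one, unless*
$$\big|h_\zeta^T\{(\mathbf I^{-1})_{\zeta\zeta}\}^{-1}h_\zeta-p_0\big|\le C\varepsilon_k.$$

Part (1) makes no assumption about how the data were generated. Take any list of candidates from (L) and (H) satisfying A1–A2, with common bounds on $K$ and $p$. They may be non-nested and may all be wrong. At order $k=O(\log(nd/\varepsilon))$, the model selected by CLAIC has an AIC within $\varepsilon$ of the minimum. Parts (2) and (3) treat the local alternatives of Ng and Joe [15], where an order independent of $n$ and $d$ is enough.

The last theorem shows that the main features of these results are necessary. A *function of order $k$* is any sum of functions that each depend on at most $k$ coordinates of $y$. This includes every composite log-likelihood whose components involve at most $k$ coordinates, with any weights. The *erased version* of a vector $X\in\{\pm1\}^d$ replaces each coordinate by $0$, independently with probability $1/2$.

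**Theorem 3.3 (Lower bounds).** *Let $0<\tau<1$.*

1. *Split $V$ into equal halves $A$ and $B$, with indicator vectors $1_A$ and $1_B$. Let*
$$Y\sim N\Big(\theta1_A,\ \mathrm{Id}+\frac{2\tau}d(1_A1_B^T+1_B1_A^T)\Big),$$
*a model in class (G). Every composite log-likelihood $\sum_{|S|\le k}w_S\ell(S)$ with $w_S\ge0$, $\mathbf H>0$ and $k<d/4$ has efficiency*
$$\mathrm{eff}\le\frac{1-\tau^2}{1-4k/d}.$$
*When $\theta=0$ is true and is compared with unrestricted $\theta$, its CLAIC disagrees with AIC with probability at least $(1-\mathrm{eff})/4$.*

2. *Let $Y$ be the erased version of a stationary symmetric Markov chain with $EX_jX_{j+1}=\tau$, a model in class (H). Every function $G$ of order $k\ge1$ satisfies*
$$\max_y|G-\ell|\ge2\lfloor d/(k+1)\rfloor(\tau/2)^k.$$

3. *Let $Y$ be the erased version of a zero-field ferromagnetic Ising model in which the average of $EX_iX_j$ over $i\ne j$ is at least $\tau$. If a function $G$ of order $k$ satisfies $\max_y|G-\ell|\le\tau/16$, then $k\ge\frac13\sqrt{\tau(d-1)}$.*

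By part (1), no choice of nonnegative weights at order $o(d)$ closes the gap in general. This remains true when the weights are tailored to the model.

## 4. Examples

**Example 1 (Two groups).** As $\alpha\to0$, all $b_r$ with $r\le k$ tend to one. The first cases of (2.2) become
$$\ell_2-(d-2)\ell_1,\qquad\ell_3-(d-3)\ell_2+\tbinom{d-2}2\ell_1.$$
The first belongs to the family of Cox and Reid [5].

In the model of Theorem 3.3(1) with $\tau=0.9$, pairwise and triplewise likelihood both have limiting efficiency at most $0.19$ as $d\to\infty$. By (A.4) below, the score of $\ell_2-(d-2)\ell_1$ has coefficient vector $\{1+O(1/d)\}1_A-\{\tau+O(1/d)\}1_B$. The full score has coefficient vector proportional to $1_A-\tau1_B$. The efficiency of the signed combination therefore tends to one.

**Example 2 (The need for damping).** Observe the Markov chain of Theorem 3.3(2) without erasures, and take $y=(1,\ldots,1)$. As $d\to\infty$, the Taylor coefficients of $F(t)/d$ tend to those of
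$$-t\log2+t^2\sum_{r\ge1}(1-t)^{r-1}\log(1+\tau^r)=-t\log2+t^2\sum_{s\ge1}\frac{(-1)^{s+1}\tau^s}{s\{1-(1-t)\tau^s\}}.$$
There is a pole at $t=-(1-\tau)/\tau$. The undamped expansion of Example 1 therefore diverges in this limit when $\tau>1/2$.

The damped expansion converges when the preimage of this pole under the map (A.5) lies outside the closed unit disk. The condition is $(1-\alpha)^{-(1-\tau)/\tau}>1+\alpha$. For $\tau=2/3$, it reads $\alpha>(\sqrt5-1)/2$.

**Example 3 (Spatial probit and logit models).** Let $Y_j=1\{\mu_j+Z_j^*>0\}$, where the $\mu_j$ and $\partial\mu_j$ are bounded. Suppose that the covariance matrix of $Z^*$ satisfies the conditions in (L). Split off independent noise of small variance $\sigma^2$. This represents $Y$ in class (L), for a larger $K$, with $g_j(1\mid z)=\Phi((\mu_j+z)/\sigma)$.

Logit links are also covered, as are ordinal responses with bounded, separated cut points. The correlations may be strong and their range may be any fixed number. Each term in (2.2) is an integral of dimension at most $k$.

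**Example 4 (Hidden Ising models).** Let $X$ be the ferromagnetic Ising model on a cube in $\mathbb Z^D$, $D\ge2$, with free boundary and inverse temperature $\beta$.

Ding *et al.* [6, Theorem 1.1] prove that the influence of one spin on another, under arbitrary external fields, is largest at zero field. Thus $\gamma_{ij}$ is at most the zero-field correlation of $X_i$ and $X_j$. This correlation decays exponentially for every $\beta<\beta_c$ (Aizenman *et al.* [1]). Hence (2.1) holds, and order $O(\log d)$ recovers the log-likelihood up to $o(1)$.

For every $\beta>\beta_c$, the average zero-field correlation stays bounded away from zero. This is classical for $D=2$, and follows from Pisztora [17] and Bodineau [3] for $D\ge3$. By Theorem 3.3(3), the erased version then requires an order at least proportional to $\sqrt d$, whatever the weights.

## 5. Discussion

For the models considered here, the disagreement between composite and full likelihood criteria comes from the choice of weights. Margins of low order contain what is needed to remove it.

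The constants have not been optimized, and $\alpha_0$ can be very close to one under strong dependence. Formula (2.2) also involves up to $d^k$ margins. In class (L), Lemma B.2(2) gives $|\hat\ell(T)|\le C2^{|T|}e^{-c\operatorname{diam}T}$. For fixed $k$, one can therefore drop the sets of large diameter from (2.3) and retain Theorem 3.1(1) with $O(d)$ margins. Numerical performance at small orders remains to be studied.

Two cases are not covered uniformly in $d$. The first is a random effect shared by all coordinates, as in the exchangeable models simulated in [15]. Theorem 3.3(3) shows that long-range dependence can be a real obstruction. The second is the probit model with a well-conditioned covariance matrix that has no decay. We do not know whether model-free weights are nearly efficient there.

## Appendix A: Proofs

### A.1. Assumptions

**A1.** $\Theta$ is compact and convex, with nonempty interior and diameter at most $K$. On a neighborhood of $\Theta$, the conditions of Section 2.1 hold and $f$ is twice continuously differentiable in $\theta$.

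**A2.** $\mathrm{KL}(\theta,\theta')\ge d|\theta-\theta'|^2/K$ on $\Theta$.

Assumption A2 implies $\mathbf I\succeq(2d/K)\mathrm{Id}$. Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on $d$, $k$, $\alpha$, $y$, $\theta$ or $S$.

For $\omega>1$ and a scalar, vector or matrix valued set function $\varphi$, define
$$\|\varphi\|_\omega=\inf\Big\{\sum_{m\ge0}\omega^m\max_S|\varphi_m(S)|:\ \varphi=\sum_m\varphi_m,\ \deg\varphi_m\le m\Big\}.$$
Matrices are measured in operator norm. The degree of a product is at most the sum of the degrees, so this norm is submultiplicative. Its other properties are in Section A.6.

### A.2. Proof of Proposition 3.1

Assume (1). By Lemma A.1, $\|q_j\|_\omega\le C$ for some $\omega>1$. The function
$$\varphi(S)=\ell(S)-\ell(S\setminus j)=1\{j\in S\}q_j(S)$$
has norm at most $C\omega$, and $\hat\varphi(T)=1\{j\in T\}\hat\ell(T)$. Write $e(S)=\ell^{[k]}(S)-\ell(S)$. Lemma A.2, applied to $\varphi$, gives
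$$|e(S)-e(S\setminus j)|\le C\varepsilon_k,\tag{A.1}$$
which is (2).

Conversely, $S\mapsto\ell^{[k]}(S\cup j)-\ell^{[k]}(S\setminus j)$ has degree at most $k-1$. So (2), for one value of $\alpha$, implies (1). ∎

### A.3. Proof of Theorem 3.1

Write $e_\theta=\ell_\theta^{[k]}-\ell_\theta$. We first prove part (1) and the bounds
$$\operatorname{Var}_{\theta'}(\partial e_\theta)\le Cd\varepsilon_k^2,\qquad\operatorname{Var}_\theta(\partial\ell_\theta)\le Cd.\tag{A.2}$$
For class (G), this is done in Section B.1. For classes (L) and (H), Sections B.2 and B.3 establish two facts.

- **(F1)** The functions $q_j$ and $\partial q_j$ are geometrically approximable.
- **(F2)** If changing any one coordinate of $y$ changes $G(y)$ by at most $\delta$, then $\operatorname{Var}_\theta G(Y)\le Cd\delta^2$.

By (F1), inequality (A.1) holds, and telescoping gives part (1). The proof of (A.1) is linear in $\ell$, so it also gives $|\partial e(V)-\partial e(V\setminus j)|\le C\varepsilon_k$. The term $\partial e(V\setminus j)$ does not involve $y_j$. Hence (F2) applies to $\partial e_\theta$ with $\delta=C\varepsilon_k$. Since $\partial q_j$ is bounded, (F2) also applies to $\partial\ell_\theta$ with $\delta=C$. This proves (A.2).

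Every marginal score has mean zero, so $E_\theta\nabla e_\theta=0$. Part (2) follows from (A.2).

For part (3), put $v=\theta'-\theta$ and $\theta_s=\theta+sv$. Using $E_{\theta_s}\nabla e_{\theta_s}=0$,
$$\mathrm{KL}_k-\mathrm{KL}=-\int_0^1E_\theta(v^T\nabla e_{\theta_s})\,ds=\int_0^1\!\!\int_0^s\operatorname{Cov}_{\theta_t}(v^T\nabla e_{\theta_s},v^Tu_{\theta_t})\,dt\,ds.$$
Now apply Cauchy–Schwarz and (A.2).

Assume A2. The first inequality in (3.1) follows from part (3). By part (2), there is $\varepsilon=C\varepsilon_k$ such that
$$\|v^T(u^{[k]}-u)\|_{L^2}\le\varepsilon\|v^Tu\|_{L^2}\quad\text{for all }v.$$
Enlarging the constant in the theorem, we may assume $\varepsilon\le1/2$. In coordinates where $\mathbf I=\mathrm{Id}$, this gives
$$(1-\varepsilon)\mathrm{Id}\preceq\mathbf H\preceq(1+\varepsilon)\mathrm{Id},\qquad(1-\varepsilon)^2\mathrm{Id}\preceq\mathbf J\preceq(1+\varepsilon)^2\mathrm{Id}.\tag{A.3}$$
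The trace bound follows. Finally, $v^T\mathbf{HJ}^{-1}\mathbf Hv$ is the squared norm of the projection of $v^Tu$ on the span of the components of $u^{[k]}$. It is therefore at least $(1-\varepsilon^2)v^T\mathbf Iv$. ∎

### A.4. Proof of Theorem 3.2

*Proof of (1).* The difference of the two maxima is at most $\sup_\theta|L^{[k]}-L|$. Apply Theorem 3.1(1), the trace bound in (3.1), and $\log n\le n$.

*Proof of (2).* By (3.1) and A2, the point $\theta_0$ is the unique maximizer of both expected log-likelihoods. For fixed $d$, the model is a smooth multinomial or Gaussian family. All four estimators are therefore consistent, and the usual quadratic expansions hold (van der Vaart [22, Chapters 5–7 and 16]).

Choose coordinates with $\mathbf I(\theta_0)=\mathrm{Id}$. Let $\mathcal L$ be the linear space of the submodel, and let $\Pi$ be the orthogonal projection on $\mathcal L^\perp$. In the larger model, the full and composite estimators, centered at $\theta_0$ and multiplied by $\sqrt n$, converge jointly to a Gaussian pair $(\xi,\xi')$. Both vectors have mean $h$, and
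$$\operatorname{Cov}\xi=\operatorname{Cov}(\xi',\xi)=\mathrm{Id},\qquad\operatorname{Cov}\xi'=\mathbf H^{-1}\mathbf{JH}^{-1}\preceq(1-\varepsilon^2)^{-1}\mathrm{Id}.$$
So $\xi'-\xi$ is independent of $\xi$, and $E|\Pi(\xi'-\xi)|\le C\varepsilon$.

Twice the full log-likelihood ratio converges to $|\Pi\xi|^2$. Twice the composite ratio converges to $\min_{b\in\mathcal L}(\xi'-b)^T\mathbf H(\xi'-b)$. By (A.3), this lies between $(1-\varepsilon)|\Pi\xi'|^2$ and $(1+\varepsilon)|\Pi\xi'|^2$.

The difference of the two traces converges to $\operatorname{tr}(\mathbf J\Gamma)$. Here $\Gamma=\mathbf H^{-1}-B(B^T\mathbf HB)^{-1}B^T$, and the columns of $B$ are a basis of $\mathcal L$. We have $\Gamma\succeq0$ and $\operatorname{tr}(\mathbf H\Gamma)=p_0$, so (A.3) gives $|\operatorname{tr}(\mathbf J\Gamma)-p_0|\le C\varepsilon$.

The upper limit of the probability of disagreement is therefore at most
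$$P\Big(\big||\Pi\xi|-\sqrt{2p_0}\big|\le|\Pi(\xi'-\xi)|+C\varepsilon\Big).$$
The law of $|\Pi\xi|$ is a Poisson mixture of central chi laws. The negative logarithm of a chi density has second derivative at most $2$ to the right of its mode, so that density is at most $2/\sqrt\pi$. By independence, the displayed probability is at most $C\varepsilon$, uniformly in $h$.

*Proof of (3).* Divide the two doubled log-likelihood ratios by $\log n$. They converge in probability to $|\Pi h|^2$ and to $\min_{b\in\mathcal L}(h-b)^T\mathbf H(h-b)$. The corresponding thresholds tend to $p_0$ and $\operatorname{tr}(\mathbf J\Gamma)$. By the bounds above, the decisions agree unless $\big||\Pi h|^2-p_0\big|\le C\varepsilon$. In the original coordinates, $|\Pi h|^2$ is the quadratic form in the statement. ∎

### A.5. Proof of Theorem 3.3

*Proof of (1).* Let $a$ and $b$ be the unit vectors proportional to $1_A$ and $1_B$, so that $\Sigma=\mathrm{Id}+\tau(ab^T+ba^T)$. With $s=|a_S|^2$ and $t=|b_S|^2\le2k/d$, direct multiplication gives
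$$\Sigma_S^{-1}a_S=\frac{a_S-\tau sb_S}{1-\tau^2st}.\tag{A.4}$$
The composite score is proportional to $v^T(Y-\theta1_A)$, where $v=\sum_Sw_S\Sigma_S^{-1}a_S$ and each vector is padded with zeros. Since $w_S\ge0$, we have $|b^Tv|\le(2k/d)\,a^Tv$. Hence
$$v^T\Sigma v=|v|^2+2\tau(a^Tv)(b^Tv)\ge(1-4k/d)(a^Tv)^2.$$
The efficiency equals $(1-\tau^2)(a^Tv)^2/v^T\Sigma v$, which gives the first claim.

Under $\theta=0$, the two criteria select the larger model on the events $\{\xi^2>2\}$ and $\{\xi'^2>2\}$. Here $\xi$ and $\xi'$ are jointly Gaussian and standard, with squared correlation $\mathrm{eff}$. Let $\pi_0=P(\chi^2_1>2)\approx0.157$. The centered indicators contain only Hermite polynomials of even degree at least two. Their covariance is thus at most $\mathrm{eff}\cdot\pi_0(1-\pi_0)$. The probability of disagreement is at least $2\pi_0(1-\pi_0)(1-\mathrm{eff})\ge(1-\mathrm{eff})/4$.

*Proof of (2).* Up to a constant and functions of single coordinates,
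$$\ell=\sum_{i<j}1\{y_{i+1}=\cdots=y_{j-1}=0\}\log(1+\tau^{j-i}y_iy_j).$$
Divide the sites into $N=\lfloor d/(k+1)\rfloor$ consecutive blocks of length $k+1$, and set the remaining coordinates to $0$. Generate $y$ from independent fair signs. At the two ends of a block, $y_j$ is the sign. In the interior, $y_j$ is $0$ for a plus sign and $1$ for a minus sign. Let $\chi_b$ be the product of the signs in block $b$.

Each nonzero term of $\ell$ involves one block or two adjacent end sites. Only one term involves all the signs in block $b$, and it gives
$$E(\ell\chi_b)=\kappa:=2^{1-k}\operatorname{artanh}(\tau^k)\ge2(\tau/2)^k.$$
The function $\ell$ is orthogonal to every product of two or more distinct $\chi_b$. The function $G$ is orthogonal to every nonempty such product. Therefore
$$E(\ell-G\mid\chi_1,\ldots,\chi_N)=\text{constant}+\kappa\sum_b\chi_b.$$
The right side has absolute value at least $N\kappa$ for some choice of signs.

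*Proof of (3).* We use the symmetrization argument of Nisan and Szegedy [16]. Average $\ell$ and $G$ over the vectors with $m$ coordinates equal to $1$ and the rest equal to $0$. Call the averages $\bar\ell(m)$ and $\bar G(m)$. Then $\bar G$ is a polynomial of degree at most $k$. Up to a constant, $\bar\ell(m)$ is the average of $\log P(X_S\equiv1)$ over $|S|=m$.

By the FKG inequality, the increments of $\bar\ell$ lie in $[-\log2,0]$ and all correlations are nonnegative. The second difference of $\bar\ell$ at $0$ is the average of $\log(1+EX_iX_j)$, which is at least $\tau/2$.

Hence $Q(m)=\bar G(m+1)-\bar G(m)$ satisfies $|Q|\le1$ on $\{0,\ldots,d-1\}$ and $Q(1)-Q(0)\ge\tau/4$. Let $M=\max_{[0,d-1]}|Q'|$, so that $M\ge\tau/4$ and $|Q|\le1+M/2$ on this interval. Markov's inequality for polynomials gives $M\le k^2(2+M)/(d-1)$. Thus $k^2\ge(d-1)M/(2+M)\ge(d-1)\tau/9$. ∎

### A.6. Technical lemmas

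**Lemma A.1.** *A family is geometrically approximable if and only if it is bounded in $\|\cdot\|_\omega$ for some $\omega>1$. If the scalar functions $\varphi$ are geometrically approximable and $0<c_0\le\varphi\le1$, then so are the functions $\log\varphi$.*

*Proof.* Given approximants $P_m$ with errors $Ce^{-cm}$, write $\varphi=P_0+\sum_{m\ge1}(P_m-P_{m-1})$ and take $\omega\le e^{c/2}$. For the converse, truncate a decomposition of bounded norm at degree $m$.

For the second claim, choose $m_0$ so that $|1-P_{m_0}|\le1-3c_0/4$ and $\|\varphi-P_{m_0}\|_\omega\le c_0/4$ for all $\omega\le e^{c/2}$. Then take $\omega$ so close to one that $\|1-\varphi\|_\omega\le1-c_0/4$. By submultiplicativity, $\log\varphi=-\sum_{s\ge1}(1-\varphi)^s/s$ has bounded norm. ∎

**Lemma A.2.** *For every $\omega>1$ there is $\alpha_0<1$ such that, for $\alpha\in[\alpha_0,1)$ and all $\varphi$, $S$ and $k$,*
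$$|\varphi^{[k]}(S)-\varphi(S)|\le2\varepsilon_k\|\varphi\|_\omega.$$

*Proof.* By applying linear functionals, we may take $\varphi$ scalar. Put $F(t)=\sum_{T\subset S}t^{|T|}\hat\varphi(T)$. For $t\in[0,1]$, this is the mean of $\varphi$ at a random subset of $S$ with inclusion probability $t$.

A component $\varphi_m$ therefore contributes a polynomial of degree at most $m$, bounded on $[0,1]$ by $\max|\varphi_m|$. By Bernstein's inequality, that polynomial is bounded by $\omega^m\max|\varphi_m|$ inside the ellipse with foci $0,1$ and sum of semi-axes $\omega/2$. Thus $|F|\le\|\varphi\|_\omega$ in this ellipse.

The probability generating function of $N_1$ is
$$\psi(z)=\frac{\log(1-\alpha z)}{\log(1-\alpha)}.\tag{A.5}$$
For $|z|\le1/\rho$, the number $1-\alpha z$ has positive real part and modulus in $[(1-\alpha)/2,2]$. So $\psi(z)$ lies within distance $2/|\log(1-\alpha)|$ of $[0,1]$. For $\alpha$ close to one, it lies in the ellipse.

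Cauchy's estimate now gives $F(\psi(z))=\sum_sc_sz^s$ with $|c_s|\le\rho^s\|\varphi\|_\omega$. The sum of all the $c_s$ is $F(1)=\varphi(S)$. The coefficients of $\psi^r$ up to degree $k$ sum to $b_r$, so $\sum_{s\le k}c_s=\varphi^{[k]}(S)$. Finally, $\sum_{s>k}\rho^s=2\alpha\varepsilon_k$. ∎

## Appendix B: Estimates for the three model classes

### B.1. Gaussian models

Put $M=\mathrm{Id}-\Sigma/K$, so that $\|M\|\le1-K^{-2}$. Let $P_S$ be the coordinate projection on $S$, a set function of degree one. Let $R(S)$ be $\Sigma_S^{-1}$ padded with zeros. Then
$$R(S)=K^{-1}\sum_{s\ge0}P_S(MP_S)^s,\qquad\log\det\Sigma_S=|S|\log K-\sum_{s\ge1}\frac{\operatorname{tr}\{(P_SM)^s\}}s.$$
Choose $\omega>1$ with $\omega(1-K^{-2})<1$. Then $\|R\|_\omega\le C$, and the log-determinant has norm at most $Cd$. Lemma A.2 gives Theorem 3.1(1).

With $x=y-\mu(\theta)$, up to a term not involving $y$,
$$\partial\ell(S)=(\partial\mu)^TR(S)x+\tfrac12x^TR(S)(\partial\Sigma)R(S)x.$$
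By submultiplicativity and Lemma A.2, $\partial e_\theta=v^Tx+x^TBx+\text{constant}$, with $|v|\le C\sqrt d\,\varepsilon_k$ and $\|B\|\le C\varepsilon_k$. Under $\theta'$, the vector $x$ is Gaussian, with bounded covariance and a mean of length at most $C\sqrt d$. The variance formula for Gaussian quadratic forms gives the first bound in (A.2). The same formula gives the second.

### B.2. Latent Gaussian models

Fix $y$ and $\theta$, and write $g_j(z)=g_j(y_j\mid z)$ and $\Omega=\Sigma^{-1}$. Let $E_S$ denote expectation for $Z$ given $Y_S=y_S$. We shall simulate a coordinate of $Z$ exactly under this law while inspecting only a few of the indicators $1\{i\in S\}$.

The construction combines coupling from the past (Propp and Wilson [18]) with the multishift coupler of Wilson [26]. Faipeur [8] uses coupling from the past for Gaussian fields with weak interactions. The first lemma is the conjugation argument of Combes and Thomas [4].

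**Lemma B.1.** *Let $M$ be symmetric, with $\|M\|\le1-c$ and $|M_{ij}|\le Ce^{-c\operatorname{dist}(i,j)}$. There is $c'>0$ such that, for all diagonal matrices $\Delta_1,\ldots,\Delta_s$ with entries in $[0,1]$,*
$$|(\Delta_1M\cdots\Delta_sM)_{ij}|\le e^{-c'\{s+\operatorname{dist}(i,j)\}}.$$

*Proof.* Let $G=\operatorname{diag}(e^{\lambda\operatorname{dist}(\cdot,j)})$. By the Schur test and polynomial growth, $\|GMG^{-1}-M\|\le c/2$ for a small constant $\lambda>0$. The matrix $G$ commutes with each $\Delta_r$. So the conjugated product has norm at most $(1-c/2)^s$. Its $(i,j)$ entry is $e^{\lambda\operatorname{dist}(i,j)}$ times the entry in the statement. ∎

The row sums of $|\Sigma_{ij}|$ are bounded, so $\Omega\succeq c\,\mathrm{Id}$. Apply Lemma B.1 to the Neumann series in $\mathrm{Id}-\Sigma/\|\Sigma\|$. It shows that the entries of $\Omega$ decay exponentially. So do those of $\partial\Omega=-\Omega(\partial\Sigma)\Omega$.

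**Lemma B.2.** *Let $h$ be a function of $(z_i,z_l)$ with $|h|\le C(1+z_i^2+z_l^2)$. Then:*

1. *the functions $S\mapsto E_Sh$ are geometrically approximable;*
2. *$|E_{S\cup j}h-E_{S\setminus j}h|\le Ce^{-c\operatorname{dist}(j,\{i,l\})}$.*

*Proof.*

*Step 1: a Gibbs sampler.* Put $a=\max_j\sum_i|\Omega_{ij}|$, which lies in $[c,C]$. An *edge* is an unordered pair $e=\{i,j\}$, with loops allowed. Its length is $|e|=\operatorname{dist}(i,j)$. With $1_j$ the $j$th unit vector, define
$$v_{\{i,j\}}=|\Omega_{ij}|^{1/2}\{1_i-\operatorname{sgn}(\Omega_{ij})1_j\}\quad(i\ne j),\qquad v_{\{j,j\}}=\Big(a-\sum_i|\Omega_{ij}|\Big)^{1/2}1_j.$$
Then $|v_e|\le Ce^{-c|e|}$. The matrix $M=a^{-1}\sum_ev_ev_e^T=\mathrm{Id}-\Omega/a$ satisfies the hypotheses of Lemma B.1.

Given $Z$, draw independent $W_e\sim N(v_e^TZ,1)$. Given $W$ and $Y_S=y_S$, the $Z_j$ are independent, with densities proportional to
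$$e^{-a(z-m_j)^2/2}g_j(z)^{1\{j\in S\}},\qquad m=a^{-1}\sum_ev_eW_e.$$
Let $Q_j^\sigma(m_j,\cdot)$ be the corresponding quantile function, where $\sigma=1\{j\in S\}$.

By monotone likelihood ratios, $Z_j$ is stochastically increasing in $m_j$. By log-concavity of $g_j$, the variable $Z_j-m_j$ is stochastically decreasing in $m_j$. So $Q_j^\sigma$ is nondecreasing and $1$-Lipschitz in $m_j$. At $m_j=0$, the density is at most $C$ times the $N(0,1/a)$ density.

*Step 2: random maps.* For integer times $t\le0$, take independent variables
$$U_j^t\sim\mathrm{Unif}[0,1],\qquad O_e^t\sim\mathrm{Unif}[-1,1],\qquad\Lambda_e^t\sim\chi_3.$$
Each product $\Lambda_e^tO_e^t$ is standard normal. Fix a large integer $T$, chosen in Step 5. Until then, $C$ and $c$ do not depend on $T$.

Call $e$ *long* if $|e|>T$, and *short* otherwise. Call the pair $(e,t)$ *rounded* if $e$ is long or $T$ divides $t$. For a rounded pair, let $\Psi_e^t(x)$ be the point of the grid $\Lambda_e^t(O_e^t+2\mathbb Z)$ nearest to $x$. For other pairs, put $\Psi_e^t(x)=x+\Lambda_e^tO_e^t$. In both cases, $\Psi_e^t(x)\sim N(x,1)$ and $|\Psi_e^t(x)-x|\le\Lambda_e^t$.

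For fixed $S$, take a stationary version of the Gibbs sampler
$$W_e^t=\Psi_e^t(v_e^TZ^{t-1}),\qquad m^t=a^{-1}\sum_ev_eW_e^t,\qquad Z_j^t=Q_j^{1\{j\in S\}}(m_j^t,U_j^t),$$
in which each $Z^t$ has the law of $Z$ given $Y_S=y_S$.

*Step 3: bounds that do not involve $S$.* Let $\xi_j^t=\max_\sigma|Q_j^\sigma(0,U_j^t)|$. The variables $\xi_j^t$ and $\Lambda_e^t$ are independent and uniformly sub-Gaussian. Put
$$R_j^t=\sum_{s\ge0}\sum_ie^{-c\{s+\operatorname{dist}(i,j)\}}\Big(\xi_i^{t-s}+\sum_{e\ni i}e^{-c|e|}\Lambda_e^{t-s}\Big).$$
By Step 1, $Z^t=\Delta_tMZ^{t-1}+r^t$. Here $\Delta_t$ is diagonal with entries in $[0,1]$, and $|r_j^t|\le\xi_j^t+C\sum_{e\ni j}|v_e|\Lambda_e^t$. Iterate and use Lemma B.1. The contribution of the remote past tends to zero by stationarity. Therefore, almost surely,
$$|Z_j^t|\le CR_j^t.\tag{B.1}$$
In particular, $E_SZ_j^4\le C$ and $E_Sh^2\le C$.

For $t$ divisible by $T$, define an approximation $\tilde Z^{t-1}$. Start from $0$ at time $t-T$, and run the same updates with $W_e$ set to $0$ for all long edges. The coordinate $\tilde Z_j^{t-1}$ depends on $S$ only within distance $T^2$ of $j$. It does not depend on $O_e^s$ for any rounded pair $(e,s)$.

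For $t-T<s<t$, the error $\delta^s=Z^s-\tilde Z^s$ satisfies
$$\delta^s=\Delta_s'M_T\delta^{s-1}+\tilde r^s,\qquad M_T=a^{-1}\sum_{e\text{ short}}v_ev_e^T,$$
where $\Delta'_s$ is diagonal with entries in $[0,1]$ and
$$|\tilde r_j^s|\le C\sum_{e=\{i,j\}\text{ long}}|v_e|\big(|Z_i^{s-1}|+|Z_j^{s-1}|+\Lambda_e^s\big).$$
We have $0\preceq M_T\preceq M$, and the entries of $M_T$ are no larger in absolute value than those of $M$. So Lemma B.1 applies with the same constants.

Iterate and insert (B.1). Every term contains either $T-1$ contraction steps or a long edge. Use one third of the exponential decay to extract $e^{-cT}$, one third to sum over intermediate sites and times, and one third for the kernel in $R$. After decreasing $c$ in this way, (B.1) still holds and
$$|Z_j^{t-1}-\tilde Z_j^{t-1}|\le Ce^{-cT}R_j^{t-1}.\tag{B.2}$$

*Step 4: open pairs are rare.* For a rounded pair $(e,t)$ with $e=\{i,j\}$, define an interval. Its center is $0$ if $e$ is long, and $v_e^T\tilde Z^{t-1}$ otherwise. Its half-length is
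$$H_e^t=\kappa_e(R_i^{t-1}+R_j^{t-1}),\qquad\kappa_e=Ce^{-c\max(T,|e|)}.$$
By (B.1) and (B.2), the interval contains $v_e^TZ^{t-1}$. Call $(e,t)$ *open* if $\Psi_e^t$ is not constant on this interval. If the pair is not open, $W_e^t$ is the value of $\Psi_e^t$ at the center.

Condition on all the variables $U$, $\Lambda$ and $O$, except the $O_e^t$ of rounded pairs. The rounded pairs are then open independently, with probabilities at most $H_e^t/\Lambda_e^t$. We have $E(\Lambda_e^t)^{-2}=1$. So, for any finite set $\Gamma$ of rounded pairs, Cauchy–Schwarz gives
$$P(\text{all pairs in }\Gamma\text{ are open})\le\Big\{E\prod_\Gamma(H_e^t)^2\Big\}^{1/2}.$$
The inequality $x^2\le2e^x$ for $x\ge0$ gives
$$(H_e^t)^2\le2\kappa_e\exp\{\kappa_e^{1/2}(R_i^{t-1}+R_j^{t-1})\}.$$
For large $T$, we have $\sum_{e\ni j}\kappa_e^{1/2}\le1$. The sum of the exponents over $\Gamma$ is then a nonnegative combination of the independent variables $\xi$ and $\Lambda$. Each coefficient is at most $C$, and the coefficients sum to at most $C|\Gamma|$. The exponential of this sum therefore has mean at most $C^{|\Gamma|}$. Thus
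$$P(\text{all pairs in }\Gamma\text{ are open})\le\prod_{(e,t)\in\Gamma}p_e,\qquad p_e=C\kappa_e^{1/2}.\tag{B.3}$$
For large $T$,
$$p_*:=\max_j\sum_{e\ni j}p_ee^{|e|/T^2}\le Ce^{-cT}.$$

*Step 5: exact evaluation.* To evaluate $Z_j^t$, inspect $S$ within distance $2T^2$ of $j$. Together with the random variables of Step 2, this determines which rounded pairs $(e,t)$ with $e\ni j$ are open. For each pair that is open or not rounded, recursively evaluate $Z^{t-1}$ at the endpoints of $e$. The remaining $W_e^t$ are known, so $Z_j^t$ can then be computed.

Every pair is rounded at times divisible by $T$. Starting from one space–time point and following only pairs that are not rounded, the recursion therefore reaches at most $K_T$ points, where $K_T$ is polynomial in $T$. These points lie within spatial distance $T^2$. Each open pair that is met starts at most two further sets of this kind. Now fix $T$ so large that $2e^3K_Tp_*\le1/2$.

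Suppose that the evaluation of $Z_i^0$ meets at least $s$ open pairs. Then $s$ distinct open pairs form a tree under the root $(i,0)$, each reached from its parent through pairs that are not rounded. The possible children of any vertex have total weight $\sum p_e\le2K_Tp_*$. There are at most $4^s$ ordered tree shapes. By (B.3), the probability of this event is at most $(8K_Tp_*)^s\le2^{-s}$.

The recursion thus stops almost surely and returns $Z_i^0$. The number of inspected sites has an exponential tail, uniformly in $S$.

Evaluate $h(Z_i^0,Z_l^0)$ in this way, but return $0$ if the recursion fails to stop or needs more than $m$ inspections. For fixed values of the random variables, the output is a decision tree of depth at most $m$ in the indicators of $S$. It therefore has degree at most $m$, and so does its expectation. By Cauchy–Schwarz, that expectation is within $Ce^{-cm}$ of $E_Sh$. This proves (1).

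For (2), the evaluations for $S\cup j$ and $S\setminus j$ coincide unless $j$ is inspected. Inspecting $j$ from $(i,0)$ requires a chain of $s\ge0$ distinct open pairs, with edges $e_1,\ldots,e_s$, such that
$$\operatorname{dist}(i,j)\le\sum_r|e_r|+3T^2(s+1).$$
By (B.3), this has probability at most
$$e^{-\operatorname{dist}(i,j)/T^2}\sum_{s\ge0}e^{3(s+1)}(2K_Tp_*)^s\le2e^3e^{-\operatorname{dist}(i,j)/T^2}.$$
The same bound holds from $(l,0)$, and Cauchy–Schwarz gives (2). ∎

*Proof of (F1).* We have $q_j(S)=\log E_{S\setminus j}g_j(Z_j)$. When $j$ is not observed, $Z_j$ given $W$ is $N(m_j,1/a)$, and $Em_j^2\le EZ_j^2\le C$. Hence $|Z_j|\le1$ with probability at least $c$, and $E_{S\setminus j}g_j\ge c$. Fixing one indicator does not increase degree. Lemmas B.2(1) and A.1 therefore give the claim for $q_j$.

Differentiation under the integral gives
$$\partial q_j(S)=E_{S\cup j}\partial\log g_j+(E_{S\cup j}-E_{S\setminus j})\Big\{\sum_{i\ne j}1\{i\in S\}\partial\log g_i-\frac12\sum_{i,l}(\partial\Omega)_{il}Z_iZ_l\Big\}.$$
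Approximate the terms within distance $m$ of $j$ at degree $m$ by Lemma B.2(1). Discard the other terms using Lemma B.2(2). The absolute row sums of $\partial\Omega$ are bounded and balls grow polynomially, so the total error is at most $Ce^{-cm}$. The same summation shows that $\partial q_j$ is bounded. ∎

*Proof of (F2).* Write $Z=Z'+K^{-1/2}Z''$, where $Z'$ and $Z''$ are independent Gaussian vectors and $Z''$ is standard. Given $Z'$, the responses are independent. The Efron–Stein inequality gives $\operatorname{Var}(G\mid Z')\le d\delta^2$.

The function $E(G\mid Z)$ oscillates by at most $\delta$ in each coordinate. Its Gaussian smoothing $E(G\mid Z')$ thus has partial derivatives bounded by $\sqrt K\delta$. By the Gaussian Poincaré inequality, its variance is at most $Cd\delta^2$. ∎

### B.3. Hidden Markov random fields

The next lemma is a statement of complete analyticity in the sense of Dobrushin and Shlosman [7]. Shao and Shi [21] give a recent general result of this kind. We include a proof of the form needed here.

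Keep the edge factors $A_{ij}$. Take any vertex factors $\lambda_j\ge0$ with $K^{-2}\le\max_x\lambda_j(x)\le K$. A *pinning* $\varpi$ fixes the states at some sites. Let $\mathcal Z^\varpi$ be the partition function under $\varpi$, omitting the vertex factors of pinned sites. For a free site $v$, write $(\varpi,x)$ for the pinning that also sets $X_v=x$, and put
$$\mu_v^\varpi(x)=\lambda_v(x)\mathcal Z^{\varpi,x}/\mathcal Z^\varpi.$$
Tildes denote the same quantities for complex factors.

**Lemma B.3.** *For every small enough $\delta>0$ there is $\varepsilon>0$, depending only on $\delta$ and $K$, with the following property. If all complex factors are within $\varepsilon$ of the real ones, then for every pinning $\varpi$ and every free site $v$,*
$$\tilde{\mathcal Z}^\varpi\ne0,\qquad\sum_x|\tilde\mu_v^\varpi(x)-\mu_v^\varpi(x)|\le\delta.$$

*Proof.* Use induction on the number of free sites. If there are none, $\tilde{\mathcal Z}^\varpi$ is a product of nonzero edge factors.

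Otherwise fix a free site $v$ and a state $x_0$, and put $R(x)=\mathcal Z^{\varpi,x}/\mathcal Z^{\varpi,x_0}$. This ratio lies in $[c,C]$. Let $i_1,\ldots,i_s$ be the free sites at distance $r$ from $v$, where $r$ is chosen below. We have $s\le C_r$, where $C_r$ denotes constants depending on $r$ and $K$. Let $R(x;\sigma_1,\ldots,\sigma_l)$ be the same ratio with the first $l$ of these sites also pinned. By induction, all the complex ratios are defined, and
$$\tilde R(x)=\sum_\sigma\tilde R(x;\sigma)\prod_{l=1}^s\tilde\mu_{i_l}^{\varpi,x_0,\sigma_1,\ldots,\sigma_{l-1}}(\sigma_l).\tag{B.4}$$
Take $\delta$ so small that $(1+\delta)^s\le2$. Every partial product of the complex conditional laws then has total absolute mass at most $2$.

When the whole sphere is pinned, the factors outside the ball cancel from the ratio. So $|\tilde R(x;\sigma)-R(x;\sigma)|\le C_r\varepsilon$. Make this replacement in (B.4). Then replace the complex conditional laws by the real ones, starting with the last.

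At step $l$, summing over the later sites gives $R(x;\sigma_1,\ldots,\sigma_l)$. This is a ratio of two probabilities for $X_v$ in the real model with $\lambda_v\equiv1$, and both probabilities are at least $c$. Its oscillation in $\sigma_l$ is therefore at most $C\gamma_{vi_l}$. The difference of the two conditional laws has total mass zero and absolute mass at most $\delta$. Summing over $l$ and using (2.1),
$$|\tilde R(x)-R(x)|\le C\eta(r)\delta+C_r\varepsilon.$$

We have $\tilde{\mathcal Z}^\varpi=\tilde{\mathcal Z}^{\varpi,x_0}\sum_x\tilde\lambda_v(x)\tilde R(x)$, and the corresponding real sum is at least $c$. So $\tilde{\mathcal Z}^\varpi\ne0$, and the error in the marginal at $v$ is at most $C\eta(r)\delta+C_r\varepsilon$. Choose first $r$ with $C\eta(r)\le1/2$, then $\delta$, and then $\varepsilon$. ∎

*Proof of (F1).* Fix $j$. For $t\in[0,1]^V$ with $t_j=0$, take
$$\lambda_i(x)=A_i(x)\{1-t_i+t_ig_i(y_i\mid x)\},\qquad\Phi(t)=\log\sum_x\mu_j(x)g_j(y_j\mid x),$$
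where $\mu_j$ is the marginal with no pinning. Then $q_j(S)=\Phi(1_{S\setminus j})$, and the argument of the logarithm lies in $[c,1]$.

By Lemma B.3, $\Phi$ is holomorphic and bounded when each $t_i$, $i\ne j$, ranges over a fixed complex neighborhood of $[0,1]$. This remains true if each factor $A$ is replaced by $A+s\,\partial A$ and each $g$ by $g+s\,\partial g$, for complex $|s|\le c$. Cauchy's estimate in $s$ shows that $\partial\Phi$ is also holomorphic and bounded.

Choose a fixed map $\psi_0$ of the form (A.5) that sends a disk of radius $1/\rho_0>1$ into this neighborhood. Since $\psi_0(0)=0$, the coefficient of $z^m$ in $\Phi(\psi_0(z)1_{S\setminus j})$ has degree at most $m$ in $S$. By Cauchy's estimate, it is bounded by $C\rho_0^m$. Setting $z=1$ proves the claim for $q_j$. The same argument applies to $\partial q_j$. ∎

*Proof of (F2).* We use a recursive coupling, as in Goldberg *et al.* [10]. Let $W$ be the largest Wasserstein distance, for the Hamming metric, between the laws of $X$ under two pinnings that differ at one site $v$.

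Reveal the free sites at distance $r$ from $v$ one at a time, using maximal couplings. By (2.1), a disagreement occurs with probability at most $\eta(r)$. If none occurs, the two fields can be made equal outside the ball. At the first disagreement, the pinnings differ at two sites, so the coupling can be completed at cost at most $2W$. Hence $W\le C_r+2\eta(r)W$. Taking $\eta(r)\le1/4$ gives $W\le C$.

The function $E(G\mid X)$ is $\delta$-Lipschitz for the Hamming metric. Its martingale increments, as the $X_j$ are revealed, are bounded by $W\delta$. Its variance is therefore at most $Cd\delta^2$. Finally, $\operatorname{Var}(G\mid X)\le d\delta^2$ by the Efron–Stein inequality. ∎
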